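\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\I}{\mathcal I}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\bits}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{A Short Proof of the Arity Barrier at Width Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

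\begin{document}
\maketitle

\begin{abstract}
Benedetto Proen\c{c}a, Encz and Mastrolilli showed that the robust
approximation error of Majority-closed Boolean linear constraints of arity
$k$ has order $\sqrt{\varepsilon\log k}$, where the lower bound assumes the
Unique Games Conjecture (UGC). Their theorem also gives polynomial-time
primal and dual algorithms for the associated Sum-of-Squares (SoS)
relaxations. We give a short proof of the whole theorem, with better
constants.

The algorithm rounds a semidefinite program on $n+1$ vectors and needs
neither the SoS hierarchy nor Gr\"obner bases. The integrality gap has local
distributions given by one formula, and its analysis uses Gaussian
isoperimetry in place of the Isaksson--Mossel theorem. The SoS statements
follow from a subcube argument, resolution of width two, and one run of the
ellipsoid method, whose cuts supply the dual certificate. The proof degree
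drops from $4d+10$ to $4d+6$.
\end{abstract}

\tableofcontents

\section{Introduction}

An algorithm for a constraint satisfaction problem is \emph{robust} if, on
$(1-\varepsilon)$-satisfiable instances, the weight it violates tends to zero
with $\varepsilon$. Every finite language of bounded width has such an
algorithm~\cite{BK}. For Horn clauses the guarantee does not even depend on
the arity~\cite{Zwick}. Languages closed under Boolean majority admit loss
$O(\sqrt\varepsilon)$~\cite{CMM,BCGPZ}, but with a constant that depends on
the language.

\paragraph{The theorem.}
Benedetto Proen\c{c}a, Encz and Mastrolilli~\cite{BEM} determined this
dependence for linear inequalities of arity $k$. Their main result
\cite[Theorem~7.1]{BEM} has four parts: an algorithm with loss
$160\sqrt{\varepsilon\log(ek)}$; UGC-hardness at loss
$\frac1{16}\sqrt{\varepsilon\log(k-1)}$; exactly feasible optimization of a
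moment relaxation of degree $2d$; and SoS proof search in degree $4d+10$.
Theorem~\ref{thm:combined} below contains all four, with $35$ in place of
$160$, a larger hardness range, and $4d+6$ in place of $4d+10$.

Beyond textbook facts, we use three results: Gaussian isoperimetry, the
ellipsoid method, and, as in~\cite{BEM}, Raghavendra's gap-to-hardness
theorem. Each is stated where it is needed. A proof of UGC has been
announced~\cite{OpenAI}; we do not rely on it and keep UGC as a hypothesis.

\paragraph{An algorithm without the hierarchy.}
The algorithm of~\cite{BEM} solves a degree-eight relaxation, and so depends
on all the algebra in that paper. We show that the vector relaxation of 2-SAT
suffices, once the clauses of a row share one slack variable. Such sharing is
familiar from hypergraph partitioning~\cite{LM}. The rounding rule is due to
Charikar, Makarychev and Makarychev~\cite{CMM}. Its analysis shortens
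\cite[Section~5.2]{BEM}, from which we take two ideas: three unit vectors
cannot be pairwise almost opposite, and one should condition on the Gaussian
component orthogonal to a central literal. We need no classification of rows
and no reduction to a star.

\paragraph{A symmetric integrality gap.}
Like~\cite{BEM}, we use a Gaussian star and discretize the sphere in the
manner of Feige and Schechtman~\cite{FS}. We fold the instance, so that every
assignment is balanced, and give the center the same law as the leaves, so
that all correlations agree. The local distributions are then explicit, and
the calibration inside the correlation polytope disappears. For soundness we
replace the theorem of Isaksson and Mossel~\cite{IM} by the method of Louis,
Raghavendra and Vempala~\cite[Section~4]{LRV}: smooth the assignment and apply
isoperimetry to a level set. Ghoshal and Louis~\cite{GL} proved related
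hardness results with the same rate for Odd Cycle Transversal and a hypergraph
form of Unique Games; we do not use them.

\paragraph{A direct route to SoS tractability.}
The shape of the Gr\"obner basis was found in~\cite{M21} for hard constraints
and in~\cite{BEM} for soft ones. We verify it by exhibiting subcubes, with no
S-polynomials; the link between subcubes and standard monomials is known from
the theory of shattering~\cite{MeR,MoR}. The SoS derivations come from the
known simulation of bounded-width resolution by Sherali--Adams
proofs~\cite{DMR}. Finally, \cite{BEM} invokes three general theorems
of~\cite{M26}, which build on~\cite{RW,GPS}. We keep the coordinates and the
simplex of Boolean points from~\cite{M26}, and replace the three theorems by
one lemma. It uses the classical idea of reading a dual solution from the cuts
of the ellipsoid method~\cite[Section~6.5]{GLS}, so no a priori bound on the
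coefficients of a proof is needed.

\paragraph{Organization.}
Part~\ref{part:approx} fixes notation (Section~\ref{sec:setup}), gives the
algorithm (Sections~\ref{sec:sdp} and~\ref{sec:round}) and the lower bound
(Section~\ref{sec:hard}), and states the combined theorem
(Section~\ref{sec:combined}). Part~\ref{part:sos} treats the basis
(Section~\ref{sec:basis}), the derivations (Section~\ref{sec:derive}), and
optimization and proof search (Section~\ref{sec:ellipsoid}). A reader
interested only in the rate $\sqrt{\varepsilon\log k}$ can stop after
Section~\ref{sec:hard}.

\part{The optimal robust error}\label{part:approx}

\section{Majority-closed rows and conventions}\label{sec:setup}

A \emph{literal} is $x_i$ or $1-x_i$, where $i\in[n]$ and $n\ge1$, and
$\bar\ell=1-\ell$. Every rational linear inequality can be written as a
\emph{row}
\[
 P_j=T_j-\sum_{\ell\in\Lambda_j}a_{j\ell}\,\ell\ \ge0,\qquad a_{j\ell}>0,
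\]
where the literals in $\Lambda_j$ use distinct variables.

\begin{definition}
A row is \emph{Majority-closed} if its solutions in $\{0,1\}^n$ are closed
under coordinatewise majority of three. An instance of arity at most $k$
consists of $m$ such rows with $|\Lambda_j|\le k$ and rational weights
$w_j\ge0$ of total one. The \emph{loss} of an assignment is the weight it
violates, and $1-\OPT$ is the least loss.
\end{definition}

We write $L$ for the binary input length and $\bits\cdot$ for encoding length.
Logarithms are natural. The remaining conventions follow~\cite{BEM} and are
not needed before Section~\ref{sec:combined}.

Fix rationals $M_j\ge\max\{0,\sum_\ell a_{j\ell}-T_j\}$, counted in $L$. The
\emph{soft system} has Boolean variables $z=(x,y)$ and inequalities
$\widehat P_j=P_j+M_j(1-y_j)\ge0$. If $F_J\subseteq\{0,1\}^n$ denotes the
common solutions of the rows in $J\subseteq[m]$, its solution set is
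\[
 S=\{(x,\mathbf 1_J):J\subseteq[m],\ x\in F_J\}.
\]
Let $\I$ be the ideal of polynomials vanishing on $S$, and $\I_r$ its part of
degree at most $r$. Order monomials graded lexicographically with
$x_1>\dots>x_n>y_1>\dots>y_m$. Let $G_r$ consist of the members of degree at
most $r$ of the reduced Gr\"obner basis of $\I$. Put $W_r=\binom{n+m+r}{r}$.

A \emph{degree-$r$ proof} of $h\ge0$ is an identity
$h=\sigma_0+\sum_j\sigma_j\widehat P_j+\sum_iq_i(z_i^2-z_i)$ with summands of
degree at most $r$, where the $\sigma_j$ are sums of squares given by Gram
matrices. Write $h\equiv h'$ if $h$ and $h'$ agree on the Boolean cube. Then
lowering exponents expresses $h-h'$ through the $z_i^2-z_i$ without raising
the degree, so we leave the $q_i$ implicit.

For even $r$, let $S_r$ be the set of linear functionals $\pE$ on polynomials
of degree at most $r$ with $\pE[1]=1$ and with $\pE[h]\ge0$ whenever $h\ge0$
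has a degree-$r$ proof. Let $K_r$ consist of those that also vanish on $\I_r$.
Restriction to degree $r$ is denoted $\pi_r$.

\section{Conflicts and a vector relaxation}\label{sec:sdp}

A \emph{conflict} of row $j$ is a set of at most two of its literals whose
coefficients sum to more than $T_j$. The following fact is standard; compare
\cite[Lemma~4.1]{BEM}.

\begin{lemma}[Rows as 2-CNF formulas]\label{lem:conflict}
A Majority-closed row is violated exactly when all literals of one of its
conflicts are true.
\end{lemma}
\begin{proof}
A true conflict violates the row. Conversely, among the true literals of a
violating assignment take a minimal set $A$ with coefficient sum above $T_j$.
Making exactly the literals of $A\setminus\{\ell\}$ true satisfies the row for
each $\ell\in A$. If $|A|\ge3$, the majority of three of these solutions makes
all of $A$ true, which is impossible.
\end{proof}

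The relaxation has unit vectors $v_0,\dots,v_n$ and numbers $e_j\in[0,1]$,
with $e_j$ fixed to one if $T_j<0$. Put $v_\ell=v_i$ for $\ell=x_i$ and
$v_\ell=-v_i$ for $\ell=1-x_i$. We minimize $\delta=\sum_jw_je_j$ subject to
\begin{equation}\label{eq:sdp}
 \|v_0+v_\ell+v_{\ell'}\|^2\le1+8e_j
 \qquad\text{for each conflict $\{\ell,\ell'\}$ of row $j$},
\end{equation}
where $\ell=\ell'$ for a singleton. An assignment gives the vectors
$v_i=(2x_i-1)v_0$. The left side is then $9$ if both literals are true and $1$
otherwise, so the minimum is at most $1-\OPT$.

\section{Gaussian threshold rounding with two pivots}\label{sec:round}

\subsection{The estimate for one row}

Fix a feasible solution and $0<s\le1$. Draw a standard Gaussian vector $g$ and
set $x_i=1$ when $\ip{v_i}{v_0+sg}>0$. Almost surely, a literal is true
exactly when its \emph{score} $X_\ell=\ip{v_\ell}{v_0+sg}$ is positive.

Put $H=2\log(ek)$. Any family of at most $k$ centered Gaussians $Z_i$ of
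variance at most one satisfies
\begin{equation}\label{eq:max}
 \E\max_iZ_i^2\le\int_0^\infty\min\{1,ke^{-t/2}\}\,dt=H.
\end{equation}

\begin{lemma}[Row bound]\label{lem:row}
Row $j$ is violated with probability at most $12e_j/s+5sH$.
\end{lemma}
\begin{proof}
We may assume $T_j\ge0$, since otherwise $e_j=1$. With $u=v_\ell+v_{\ell'}$,
constraint~\eqref{eq:sdp} reads
\begin{equation}\label{eq:drift}
 \ip{v_0}{u}\le4e_j-\tfrac12\|u\|^2.
\end{equation}
Call $\ell$ \emph{heavy} if $a_{j\ell}>T_j/2$. Every conflict contains a heavy
literal, and any two heavy literals form a conflict. The \emph{pivots} are the
two heavy literals with largest $\ip{v_0}{v_\ell}$, or all heavy literals if
there are fewer than two.

Let $h$ be heavy and different from the pivots $c,c'$. Sum~\eqref{eq:drift}
over the three pairs in $\{c,c',h\}$. The three values of $\|u\|^2$ add up to
$3+\|v_c+v_{c'}+v_h\|^2\ge3$, so $\ip{v_0}{v_h}\le2e_j-\frac14$. Hence $h$ is
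false on the event
\[
 \mathcal E=\{2e_j+s\ip g{v_\ell}<\tfrac14\text{ for every heavy }\ell\}.
\]
Thus, on $\mathcal E$, every true conflict contains a pivot. By Markov's
inequality and~\eqref{eq:max}, $\mathcal E$ fails with probability at most
$8e_j+4s\sqrt H$.

Fix a pivot $c$ and write $g=\xi v_c+g^\perp$ with $g^\perp\perp v_c$. For a
conflict $\{c,\ell\}$ put $u=v_c+v_\ell$ and $Z_\ell=\ip{g^\perp}u/\|u\|$, with
$Z_\ell=0$ if $u=0$. We have $\ip{v_c}u=\frac12\|u\|^2$, and $s\xi\le\frac12$
on $\mathcal E$. There, \eqref{eq:drift} gives
\[
 X_c+X_\ell=\ip{v_0}u+\tfrac12s\xi\|u\|^2+sZ_\ell\|u\|
 \le4e_j-\tfrac14\|u\|^2+sZ_\ell\|u\|\le4e_j+s^2Z_\ell^2.
\]
So a true conflict containing $c$ forces, on $\mathcal E$,
\[
 0\le X_c\le4e_j+s^2\max_\ell Z_\ell^2 .
\]
The right side depends only on $g^\perp$. The score $X_c$ is independent of
$g^\perp$ and has density below $1/(2s)$. By~\eqref{eq:max}, the displayed
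event has probability at most $(4e_j+s^2H)/(2s)$. Adding up over the two
pivots and the failure of $\mathcal E$ gives
$4e_j/s+sH+8e_j+4s\sqrt H\le12e_j/s+5sH$.
\end{proof}

\subsection{The algorithm in finite precision}

\begin{theorem}[Robust algorithm]\label{thm:alg}
For rational $\eta,\nu\in(0,1]$, a randomized algorithm running in time
$\poly(L,\bits\eta,\bits\nu)$ has expected loss at most
\begin{equation}\label{eq:tol}
 25\sqrt{(\varepsilon+\eta)\log(ek)}+\nu
\end{equation}
whenever $\OPT\ge1-\varepsilon$. In time $\poly(L)$ one obtains expected loss
at most
\begin{equation}\label{eq:loss}
 35\sqrt{\varepsilon\log(ek)},
\end{equation}
and loss zero if $\OPT=1$. Neither algorithm is given $\varepsilon$.
\end{theorem}
\begin{proof}
Use as coordinates the off-diagonal Gram entries and the $e_j$ that are not
fixed. The feasible set lies in a cube $[-1,1]^p$. It contains the box in
which these Gram entries have absolute value at most $1/(2n)$ and
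$e_j\in[\frac34,1]$. Rational symmetric elimination either confirms that a
matrix is positive semidefinite or finds a vector on which its quadratic form
is negative. So the ellipsoid method returns an exactly feasible rational
solution with $\delta\le\varepsilon+\eta$. (Lemma~\ref{lem:cuts} proves this
standard fact, using nothing else from the paper.)

Put $\Delta=\max\{\delta,\eta\}$ and choose a rational $s>0$ with
$\Delta\le s^2H\le2\Delta$. Then $s\le1$, and Lemma~\ref{lem:row} bounds the
expected loss by
\[
 12\Delta/s+5sH\le17\sqrt{\Delta H}\le17\sqrt{2(\varepsilon+\eta)\log(ek)}.
\]

To sample, factor the Gram matrix as $BDB^\top$ over the rationals, with $D$
diagonal, and take the rows of $B\sqrt D$ as the vectors. Let
$\zeta=\nu/(n+1)$. Computing the square roots, and the normal quantiles of
uniform samples, to polynomially many bits gives every score within $s\zeta$,
except with probability $\zeta$. Each exact score lies within $s\zeta$ of zero
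with probability at most $\zeta$. The output therefore differs from the ideal
one with probability at most $\nu$, which proves~\eqref{eq:tol}.

For~\eqref{eq:loss}, first apply a 2-SAT algorithm to the rows of positive
weight, using Lemma~\ref{lem:conflict}. If they have no common solution, their
least weight $w_{\min}$ is at most $\varepsilon$, and we may assume
$\varepsilon\le1$. The choice $\eta=\nu=w_{\min}$ gives expected loss at most
$34\sqrt{\varepsilon\log(ek)}+\varepsilon$.
\end{proof}

\section{A folded Gaussian gap and UGC hardness}\label{sec:hard}

Fix $k\ge2$. We use only the \emph{stars}
$\ell_1\Rightarrow\ell_2\wedge\dots\wedge\ell_k$. A star is the linear
inequality $(k-1)\ell_1\le\ell_2+\dots+\ell_k$. It is a conjunction of
two-literal clauses, hence Majority-closed, also if variables are identified.

\subsection{Two general theorems}

Encode true and false by $+1$ and $-1$. A solution of the \emph{basic SDP}
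consists of unit vectors $v_0,v_1,\dots$ and, for each constraint, a
distribution of signs $(z_i)$ on its variables with $\E z_i=\ip{v_0}{v_i}$ and
$\E z_iz_{i'}=\ip{v_i}{v_{i'}}$. Its loss is the weighted probability that
these local distributions violate their constraints.

\begin{theorem}[Raghavendra {\cite[Theorem~1.1]{Rag}}]\label{thm:rag}
Fix finitely many Boolean predicates and $0<\varepsilon<\beta$. Suppose that
some finite weighted instance has a basic SDP solution of loss below
$\varepsilon$, while every assignment has loss above $\beta$. Under UGC, it is
then NP-hard to distinguish $\OPT\ge1-\varepsilon$ from $\OPT\le1-\beta$ for
instances over these predicates.
\end{theorem}

Let $\Phi$ be the standard normal distribution function, so that
$\erf(t)=2\Phi(t\sqrt2)-1$.

\begin{theorem}[Gaussian isoperimetry \cite{Borell,ST}]\label{thm:iso}
If a Borel set in $\R^D$ has standard Gaussian measure at least $\frac12$,
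its $r$-neighborhood has measure at least $\Phi(r)$.
\end{theorem}

\subsection{An exchangeable Gaussian star}

Let $0<\lambda<1$, let $X,Z_1,\dots,Z_k$ be independent standard Gaussians in
$\R^D$, and put $Y_a=\sqrt{1-\lambda}\,X+\sqrt\lambda\,Z_a$.

\begin{lemma}[Soundness]\label{lem:sound}
Let $F:\R^D\to\{0,1\}$ be measurable, with $F(-y)=1-F(y)$ almost everywhere.
Then $(F(Y_1),\dots,F(Y_k))$ violates the star with probability at least
$\frac1{10}\erf\sqrt{(\lambda/2)\log k}$.
\end{lemma}
\begin{proof}
Put $\psi(x)=\E[F(Y_1)\mid X=x]$, so that $\psi(-x)=1-\psi(x)$. With
$\psi=\psi(X)$, the probability in question is
\[
 \E[\psi-\psi^k]=\tfrac12\E[1-\psi^k-(1-\psi)^k].
\]
For $x,x'\in\R^D$ let $h=\sqrt{(1-\lambda)/\lambda}\,(x-x')$. Shifting $Z_1$ by
$h$ and applying Cauchy--Schwarz gives the well-known Harnack inequality
\[
 \psi(x)^2=\E\bigl[F(Y_1)e^{\ip h{Z_1}-\|h\|^2/2}\bigm|X=x'\bigr]^2
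 \le\psi(x')\,e^{\|h\|^2}\le\psi(x')\,e^{\|x-x'\|^2/\lambda}.
\]
So $\psi\ge\frac1{4k}$ within distance $r=\sqrt{\lambda\log k}$ of the set
$\{\psi\ge\frac12\}$, which has measure at least $\frac12$. By
Theorem~\ref{thm:iso} and symmetry, $\frac1{4k}\le\psi\le1-\frac1{4k}$ with
probability at least $2\Phi(r)-1$. On that event, concavity gives
$1-\psi^k-(1-\psi)^k\ge1-\frac1{64}-e^{-1/4}>\frac15$.
\end{proof}

\subsection{The finite instance and the arity barrier}

\begin{theorem}[Hardness]\label{thm:hard}
Assume UGC. Fix $k\ge2$ and
$0<\varepsilon<\beta<\frac1{10}\erf\sqrt{\varepsilon\log k}$. For instances of
arity at most $k$, it is NP-hard to distinguish $\OPT\ge1-\varepsilon$ from
$\OPT\le1-\beta$.
\end{theorem}
\begin{proof}
Choose $\lambda<2\varepsilon$ so that the bound of Lemma~\ref{lem:sound}
exceeds $\beta$. Take a finite $1/D$-net of the unit sphere of $\R^D$ that is
closed under negation. Its points are our literals, and antipodal points are
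complementary. Let $[y]$ be the net point nearest to $y/\|y\|$. Almost
everywhere it is unique and $[-y]=-[y]$. Put
\[
 u_a=[Y_a],\qquad \theta_{ab}=\frac{\ip{u_a}{u_b}-(1-\lambda)}{\lambda}.
\]
As $D\to\infty$, the law of large numbers gives $\theta_{ab}\to0$ in
probability for $a\ne b$. So the event $\sum_{a<b}|\theta_{ab}|<1$ has
probability $1-o(1)$. On this event $u_a\ne\pm u_b$ for $a\ne b$. Weight the
star on $(u_1,\dots,u_k)$ by its probability conditioned on this event.

An assignment defines a function $F(y)$, the value of $[y]$, to which
Lemma~\ref{lem:sound} applies. Conditioning changes all probabilities by
$o(1)$. For large $D$, every assignment therefore has loss above $\beta$. This
stays true after a small perturbation that makes the weights rational.

For the basic SDP, represent each literal by itself and take $v_0$ orthogonal
to $\R^D$. On the literals of a star use the distribution
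\[
 \mu(z)=\frac{1-\lambda}2\,\mathbf 1\{z_1=\dots=z_k\}
 +\frac\lambda{2^k}\Bigl(1+\sum_{a<b}\theta_{ab}z_az_b\Bigr),
 \qquad z\in\{\pm1\}^k.
\]
It is nonnegative and has total mass one. Its means are zero, and
$\E z_az_b=1-\lambda+\lambda\theta_{ab}=\ip{u_a}{u_b}$. A violating $z$ has
$z_1=1$ and receives mass only from the second summand. The SDP loss is thus
at most $\lambda/2<\varepsilon$, and Theorem~\ref{thm:rag} applies.
\end{proof}

\begin{corollary}[Explicit thresholds]\label{cor:hard}
The hardness in Theorem~\ref{thm:hard} holds
\begin{enumerate}[label=\textup{(\alph*)}]
\item with $\beta=\frac1{16}\sqrt{\varepsilon\log(k-1)}$, if $k\ge3$ and
$0<\varepsilon<\min\bigl\{\frac9{4\log(k-1)},\frac{\log(k-1)}{256}\bigr\}$;
\item with $\beta=0.09$, if $0<\varepsilon\le\frac1{20}$ and
$k\ge e^{2/\varepsilon}$.
\end{enumerate}
Under UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no randomized
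polynomial-time algorithm has expected loss tending to zero with $\varepsilon$
uniformly in the arity.
\end{corollary}
\begin{proof}
In (a), $t=\sqrt{\varepsilon\log(k-1)}$ satisfies $16\varepsilon<t<\frac32$.
Concavity and $\erf(\frac32)>0.96$ give $\frac1{10}\erf(t)\ge0.064\,t>t/16$.
For (b), use $\erf\sqrt2>0.95$. An algorithm as in the last sentence has
expected loss at most $0.03$ for some $\varepsilon\le\frac1{20}$. When
$\OPT\ge1-\varepsilon$, its loss is below $0.09$ with probability at least
$\frac23$, so it decides the problem in (b).
\end{proof}

\section{The combined theorem}\label{sec:combined}

\begin{theorem}[Tractability and the optimal error]\label{thm:combined}
Consider a weighted system of Majority-closed rows of arity at most $k\ge1$.
Let $d\ge1$ and $r=2d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_r$ and a basis of $\I_r$ are computable in time $\poly(W_r,L)$. For
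$b\in G_r$, both $b\ge0$ and $-b\ge0$ have rational proofs of degree
$2\deg b+6$. If $f$ and $\alpha>0$ are rational and $f\ge0$ has a real
degree-$r$ proof, then a rational proof of $f+\alpha\ge0$ of degree $4d+6$ is
computable in time $\poly(W_{4d+6},L,\bits f,\bits\alpha)$.
\item For rational $\eta>0$ and rational $f$ of degree at most $r$, a rational
point of $K_r$ maximizing $\pE[f]$ up to $\eta$ is computable in time
$\poly(W_r,L,\bits f,\bits\eta)$. Moreover
\[
 \pi_r(S_{4d+6})\subseteq K_r\subseteq S_r,\qquad
 \max_Sf\le\max_{S_{4d+6}}\pE[f]\le\max_{K_r}\pE[f]\le\max_{S_r}\pE[f],
\]
and the same holds with $S_{4d+10}$ in place of $S_{4d+6}$.
\item The guarantees~\eqref{eq:tol} and~\eqref{eq:loss} are attained in
randomized polynomial time without knowing $\varepsilon$, and satisfiable
instances are solved exactly. One may round either the
relaxation~\eqref{eq:sdp} or $K_8$.
\item Under UGC, in the range of Corollary~\ref{cor:hard}\textup{(a)}, it is
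NP-hard to distinguish $\OPT\ge1-\varepsilon$ from
$\OPT\le1-\frac1{16}\sqrt{\varepsilon\log(k-1)}$. If also
$\mathrm{NP}\not\subseteq\mathrm{BPP}$, no randomized polynomial-time robust
guarantee is independent of the arity.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) are Theorems~\ref{thm:basis}, \ref{thm:derive}
and~\ref{thm:pd}, and (iv) is Corollary~\ref{cor:hard}. Part (iii) is
Theorem~\ref{thm:alg}, except for the option of using $K_8$.

For that option, use (ii) to find $\pE\in K_8$ with
$\pE[\sum_jw_jy_j]\ge\OPT-\eta$. Put $e_j=\pE[1-y_j]\in[0,1]$, and let
$v_0,\dots,v_n$ be Gram vectors of $1,2x_1-1,\dots,2x_n-1$ under $\pE$. If $t$
is the product of a conflict of row $j$, then $y_jt\in\I$, and $(1-y_j)(1-t)$
is congruent to its square. Hence $\pE[t]\le e_j$; in particular $e_j=1$ if
$T_j<0$. Since $(2\ell+2\ell'-1)^2\equiv1+8\ell\ell'$, this is a solution
of~\eqref{eq:sdp} with $\delta\le\varepsilon+\eta$. The proof of
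Theorem~\ref{thm:alg} needs nothing more.
\end{proof}

\part{Primal and dual SoS algorithms}\label{part:sos}

\section{The soft basis from subcubes}\label{sec:basis}

Write $y_J=\prod_{j\in J}y_j$ and $x_A=\prod_{i\in A}x_i$. Suppose
$F_J\ne\varnothing$. Let $V_J$ be the set of $i$ such that $x_i$, as a function
on $F_J$, is neither a constant nor a literal of larger index. For
$i\notin V_J$, the variable $x_i$ agrees on $F_J$ with some $\ell_i$ that is a
constant or a literal of larger index in $V_J$.

Let $U\subseteq\I$ consist of all $z_i^2-z_i$ and the following polynomials,
for all $J\subseteq[m]$. If $F_J=\varnothing$, take $y_J$. Otherwise take
\begin{itemize}
\item $y_J(x_i-\ell_i)$ for $i\notin V_J$;
\item $y_J(x_i-c)(x_{i'}-c')$ for distinct $i,i'\in V_J$ and
$c,c'\in\{0,1\}$ such that $(x_i-c)(x_{i'}-c')$ vanishes on $F_J$.
\end{itemize}
Call $y_Jx_A$ \emph{free} if $F_J\ne\varnothing$, $A\subseteq V_J$, and every
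two variables of $A$ take all four pairs of values on $F_J$. By construction,
every other monomial is divisible by the leading monomial of a member of $U$.

\begin{lemma}[Independence]\label{lem:free}
The free monomials are linearly independent as functions on $S$.
\end{lemma}
\begin{proof}
Suppose a nontrivial combination vanishes on $S$. Among its monomials $y_Jx_A$
choose $J$ minimal under inclusion, and then $A$ maximal. Setting
$y=\mathbf 1_J$ leaves a multilinear polynomial $f$ in the variables of $V_J$
that vanishes on $F_J$. We shall fix the variables of $V_J\setminus A$ so that
every assignment to $A$ extends to a point of $F_J$. Then $f$ restricts to a
multilinear polynomial that vanishes on $\{0,1\}^A$ and has a nonzero
coefficient at $x_A$, a contradiction.

Order the literals of $V_J$ pointwise as functions on $F_J$. These functions
are distinct and nonconstant, and the literals of $A$ form an antichain. Any
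assignment to $V_J$ that respects this order extends to $F_J$ through
$x_i=\ell_i$. Indeed, by Lemma~\ref{lem:conflict}, $F_J$ is defined by
inequalities between two literals, and the substitution turns each of them
into an order relation or a trivial inequality.

Let $B$ be the set of literals strictly above some literal of $A$. It contains
no literal of $A$. It contains no complementary pair either, since $a<b$ and
$a'<\bar b$ imply $a<\bar a'$. Start from any point of $F_J$, make all of $B$
true, and assign $A$ arbitrarily. Suppose that now $a<b$ with $a$ true and $b$
false. Since $b\notin B$, the literal $a$ is neither a literal of $A$ nor in
$B$. Since $a$ is true, $\bar a\notin B$. So $a$ kept its original value. The
same argument for $\bar b<\bar a$ shows that $b$ kept its value. This is
impossible, as the original point respects the order.
\end{proof}

Recall that a monomial is \emph{standard} if it is not the leading monomial of
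a member of $\I$. The standard monomials form a basis of the functions on $S$,
and $\NF(h)$ denotes the expansion of $h$ in that basis.

\begin{theorem}[The truncated basis]\label{thm:basis}
The reduced Gr\"obner basis of $\I$ consists of the members of $U$ whose
leading monomials are minimal under divisibility. Each has at most four terms,
with coefficients $\pm1$. Both $G_r$ and a basis of $\I_r$ are computable in
time $\poly(W_r,L)$.
\end{theorem}
\begin{proof}
Every standard monomial is free. By Lemma~\ref{lem:free} the two families
coincide, so $U$ is a Gr\"obner basis. The non-leading monomials of the listed
polynomials have the form $y_J$ or $y_Jx_i$ with $i\in V_J$, and so are
standard. If $z_i^2$ is a minimal leading monomial, then $z_i$ is standard too.
This identifies the reduced basis. For $G_r$ only the at most $W_r$ sets with
$|J|\le r$ matter, and each takes $O(n^2)$ calls to a 2-SAT algorithm.

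Division by $G_r$ writes any $h$ of degree at most $r$ as
\begin{equation}\label{eq:div}
 h=\NF(h)+\sum_ic_i\mu_ib_i,\qquad b_i\in G_r,\quad\deg(\mu_ib_i)\le r,
\end{equation}
with scalars $c_i$ and monomials $\mu_i$. There are at most $W_r$ steps, and
each at most triples the $\ell_1$ norm of the coefficients, so the bit cost is
polynomial. The polynomials $\mu-\NF(\mu)$, for nonstandard $\mu$ of degree at
most $r$, form a basis of $\I_r$.
\end{proof}

\section{Two-sided SoS derivations by resolution}\label{sec:derive}

\begin{theorem}[Deriving the identities]\label{thm:derive}
Both signs of each $b\in G_r$ have rational proofs of degree $2\deg b+6$. Both
signs of each rational $h\in\I_r$ have rational proofs of degree $2r+6$. They
are computable in time polynomial in $W_{2r+6}$, $L$ and $\bits h$.
\end{theorem}
\begin{proof}
The case $b=z_i^2-z_i$ is trivial. Otherwise $b=y_J\tau$, where $\tau$ involves
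at most two $x$-variables and vanishes on $F_J$. Call $q(x)$ \emph{derivable}
if $y_Jq\ge0$ has a proof of degree $2|J|+6$. Nonnegative combinations preserve
this property. A product $t$ of at most three literals is derivable, because
$y_Jt\equiv(y_Jt)^2$.

Let $t$ be the product of a conflict $A$ of a row $j\in J$, and put
$\gamma=\sum_{\ell\in A}a_{j\ell}-T_j>0$. Then $-t$ is derivable, by the
identity (also used in \cite[Lemma~4.3]{BEM})
\[
 -\gamma\,y_Jt\equiv(y_Jt)^2\widehat P_j
   +\sum_{\ell\in\Lambda_j\setminus A}a_{j\ell}\,y_Jt\ell .
\]
Close the set of these products under \emph{resolution}: from $t\ell$ and
$t'\bar\ell$, where each of $t,t'$ is a literal or $1$, form $tt'$. Merge a
repeated literal, and discard the result if $tt'\equiv0$. The closure
$\mathcal C$ has $O(n^2)$ members. Their negatives are all derivable, since
\[
 -tt'=-t\ell-t'\bar\ell+t\ell(1-t')+t'\bar\ell(1-t).
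\]
Each step adds two earlier certificates and two squares. Over a common
denominator it lengthens the Gram entries by $O(1)$ bits, so all these
certificates have polynomial size.

A partial assignment that makes no member of $\mathcal C$ true extends to a
point of $F_J$, one variable at a time. Indeed, if each value of the next
variable made a member true, the resolvent of the two members would already be
true.

Now write $\tau\equiv\sum_\rho\tau(\rho)t_\rho$, where $\rho$ runs over the
assignments to the variables of $\tau$ and $t_\rho$ is the indicator of $\rho$.
If $\tau(\rho)\ne0$, then $\rho$ does not extend to $F_J$, so it makes some
$t\in\mathcal C$ true. The difference $t-t_\rho$ is a sum of other indicators.
Hence $-t_\rho=-t+(t-t_\rho)$ is derivable, as is $t_\rho$. So $\pm\tau$ are
derivable, which proves the claim for $b$.

For $h\in\I_r$ we have $\NF(h)=0$, so~\eqref{eq:div} gives
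$h\equiv\sum_ic_i\mu_i^2b_i$. Multiply the proof for the appropriate sign of
$b_i$ by $|c_i|\mu_i^2$ and add. The degree is at most
$2\deg\mu_i+2\deg b_i+6\le2r+6$.
\end{proof}

\section{Optimization and proof search from one ellipsoid run}
\label{sec:ellipsoid}

We use the ellipsoid method in the following form
\cite[Theorem~3.2.1 and its proof]{GLS}. Suppose a polynomial-time oracle
answers each rational $w\in\R^p$ with a rational closed halfspace whose
interior misses $w$. Given an integer $N\ge1$, the method makes $\poly(p,N)$
queries of polynomial length, in polynomial time. Afterwards, the intersection
of $[-1,1]^p$ with all the answers has volume less than $2^{-N}$.

\begin{lemma}[Cuts certify optimality]\label{lem:cuts}
Let $C\subseteq[-1,1]^p$ have volume at least $2^{-N}$ and be defined by a
family of affine inequalities. Suppose that for rational $w$ one can, in
polynomial time, confirm $w\in C$ or find a violated rational member of the
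family. Let $\varphi$ be a rational affine function and $\eta>0$ rational.
In time polynomial also in $p$, $N$, $\bits\varphi$ and $\bits\eta$, one can
find a rational $u\in C$ and a polytope $Q\supseteq C$, cut from the cube by
members of the family, such that
\[
 \varphi(u)\le\min_Q\varphi+\eta.
\]
\end{lemma}
\begin{proof}
For constant $\varphi$ any point of $C$ will do, so we may assume $\varphi$ is
nonconstant. Take the largest $\theta=2^{-i}\le1$ whose product with the
oscillation of $\varphi$ on the cube is at most $\eta$. Answer a query
$w\notin C$ with a violated inequality, and a query $w\in C$ with
$\{\varphi\le\varphi(w)\}$. Run the method until the remaining volume is below
$\theta^p2^{-N}$.

Let $Q$ be cut out by the answers of the first kind. Since $Q\supseteq C$, some
query was in $C$; let $u$ be the best one. The remaining set is
$Q\cap\{\varphi\le\varphi(u)\}$. Shrink $Q$ by the factor $\theta$ towards a
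minimizer of $\varphi$ on $Q$. The result lies in $Q$, has volume at least
$\theta^p2^{-N}$, and satisfies $\varphi\le\min_Q\varphi+\eta$. It is too large
to fit in the remaining set, so it has a point where $\varphi>\varphi(u)$.
\end{proof}

\begin{theorem}[Primal--dual tractability]\label{thm:pd}
The proof search in Theorem~\ref{thm:combined}\textup{(i)} and all of
Theorem~\ref{thm:combined}\textup{(ii)} hold.
\end{theorem}
\begin{proof}
\emph{Inclusions.} By Theorem~\ref{thm:derive}, every functional in $S_{r'}$,
for even $r'\ge2r+6$, vanishes on $\I_r$. Evaluation at a point of $S$ belongs
to every $S_{r'}$. The inclusions and inequalities in (ii) follow.

\emph{Coordinates.} A functional with $\pE[1]=1$ that vanishes on $\I_r$ is
given by an arbitrary vector $u\in\R^p$ of values on the nonconstant standard
monomials of degree at most $r$. Call it $\pE_u$; it is evaluated
by~\eqref{eq:div}. In these coordinates, $K_r$ is defined by the inequalities
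$\pE_u[g]\ge0$ for $g=q^2$ and $g=q^2\widehat P_j$ of degree at most $r$.
Symmetric elimination on at most $m+1$ matrices of order at most $W_r$ finds a
violated one with rational $q$, if there is any.

For monomials $\mu,\mu'$ of degree at most $d$,
\begin{equation}\label{eq:box}
 1\pm\mu\mu'\equiv\tfrac12\bigl[(\mu\pm\mu')^2+(1-\mu)^2+(1-\mu')^2\bigr],
\end{equation}
so $K_r\subseteq[-1,1]^p$. The points of $S$ give $0/1$ vectors in $K_r$. These
affinely span $\R^p$, because standard monomials are independent on $S$. So
$K_r$ contains a full-dimensional lattice simplex and has volume at least
$1/p!$. Lemma~\ref{lem:cuts} therefore applies to $C=K_r$.

\emph{Optimization.} Take $\varphi(u)=-\pE_u[f]$.

\emph{Proof search.} Suppose $f\ge0$ has a degree-$r$ proof. Take
$\varphi(u)=\pE_u[f]$ and $\eta=\alpha$. Since $\varphi\ge0$ on $K_r$, the
lemma gives $\varphi+\alpha\ge0$ on $Q$. Write the inequalities defining $Q$ as
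$\pE_u[g_i]\ge0$. Each $g_i\ge0$ has an explicit degree-$r$ proof; for the
faces of the cube it is~\eqref{eq:box}. By linear programming duality, we can
compute rationals $\lambda_0,\lambda_i\ge0$ such that
\[
 h=f+\alpha-\lambda_0-\sum_i\lambda_ig_i
\]
satisfies $\pE_u[h]=0$ for all $u$. In particular $h$ vanishes on $S$, so
Theorem~\ref{thm:derive} computes a proof of $h\ge0$ of degree $4d+6$. Adding
$\lambda_0+\sum_i\lambda_ig_i$ to it gives the required proof of
$f+\alpha\ge0$.
\end{proof}

\end{document}
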